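\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\title{Asymptotics for fibered simple knots and for conjugacy classes in $\mathrm{Sp}_{2g}(\mathbb Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
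\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\fS}{\mathfrak S}

\begin{document}

\begin{abstract}
For $a\ge1$ and $g\ge2$, we count the fibered simple $(4a+1)$-knots of genus $g$ whose Alexander polynomial is squarefree and has Mahler measure at most $X$. Their number is asymptotic to an explicit constant times $X^{2g-3/2}/\log X$. For $(4a+3)$-knots of odd genus $g\ge3$ the exponent is $2g-5/2$. By the same method, we show that $\Sp_{2g}(\Z)$ has asymptotically $2^g\Li(X^{2g})$ conjugacy classes with squarefree characteristic polynomial of Mahler measure at most $X$. This is a prime geodesic theorem in higher rank in which every class is counted once, without a regulator weight. In each case the main term comes from Salem polynomials, whose contribution we find with a power-saving error.
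\end{abstract}
\maketitle

\section{Introduction}

This paper counts fibered simple knots of odd dimension $n\ge5$. Informally, these are the knotted spheres $S^n\subset S^{n+2}$ whose complement is a bundle over the circle with highly connected fiber; see Section~\ref{knots} for the definition. They include all spherical links of isolated complex hypersurface singularities in these dimensions. They are classified by their monodromy, which is an isometry of a unimodular lattice, so counting them is a problem about class numbers.

\subsection{Questions and earlier work}
By Bayer and Michel \cite{BM}, only finitely many simple knots of a given odd dimension $n\ge5$ share a squarefree Alexander polynomial. Miller \cite{Mi} asked for the asymptotic number of simple $(4a+1)$-knots of genus $g$ with squarefree Alexander polynomial of bounded size, and proposed $(4a+3)$-knots as a further problem. In genus $1$ she predicted that the count is dominated by the polynomials whose leading coefficient is a positive prime. These correspond to definite binary quadratic forms, and Miller and Xiao \cite{MX} found their contribution asymptotically.

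The other polynomials lead to rings with infinite unit group. There the class number formula gives only the product of a class number and a regulator. Even for indefinite binary quadratic forms of discriminant at most $X$, Hooley \cite{Ho} predicts about $X\log^2X$ classes, while the recent upper bound of Diao \cite{Di} is $X^{3/2}(\log X)^{-3/2+o(1)}$.

A fibered knot has monic Alexander polynomial. By Kronecker's theorem, only finitely many monic integer polynomials of degree $2g$ have all their roots on the unit circle. So for fibered knots the main term itself must come from infinite unit groups. We measure the size of a monic polynomial $f$ by its Mahler measure $M(f)=\prod_{f(z)=0}\max(1,|z|)$. In fixed degree this is comparable to the largest coefficient.

\begin{question}[Knot version]
How many fibered simple $n$-knots of genus $g$ have squarefree Alexander polynomial $f$ with $M(f)\le X$?
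\end{question}

When $n=4a+1$, these knots correspond to the conjugacy classes of $A\in\Sp_{2g}(\Z)$ with $\det(1-A)=\pm1$. It is just as natural to drop the condition on the determinant.

\begin{question}[Group version]
How many conjugacy classes in $\Sp_{2g}(\Z)$ have squarefree characteristic polynomial $f$ with $M(f)\le X$?
\end{question}

For $g=1$ there are only finitely many such knots. The second question is then answered by the prime geodesic theorem, which gives $(2+o(1))\Li(X^2)$ classes. Sarnak \cite{Sa} used that theorem to average class numbers ordered by the fundamental unit. Its higher-rank versions due to Deitmar \cite{De} and to Dang and Li \cite{DL} weight a class by the volume of a flat torus, that is, by a regulator. Deitmar and Hoffmann \cite{DH} treat the classes in $\SL_3(\Z)$ that come from complex cubic fields, where the unit rank is one.

\subsection{Results}
Throughout, $a\ge1$, and implied constants may depend on $g$.

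\begin{thm}\label{main1}
Let $g\ge2$. There is a constant $c_g>0$ such that the number of fibered simple $(4a+1)$-knots of genus $g$ with squarefree Alexander polynomial of Mahler measure at most $X$ is
\[
c_g\frac{X^{2g-3/2}}{\log X}+O\Big(\frac{X^{2g-3/2}}{\log^2X}\Big).
\]
\end{thm}

In the other odd dimensions the answer depends on the parity of the genus.

\begin{thm}\label{main3}
Let $g\ge3$. The number of fibered simple $(4a+3)$-knots of genus $g$ with squarefree Alexander polynomial of Mahler measure at most $X$ is
\[
c'_g\frac{X^{2g-5/2}}{\log X}+O\Big(\frac{X^{2g-5/2}}{\log^2X}\Big),
\]
where $c'_g>0$ if $g$ is odd and $c_g'=0$ if $g$ is even.
\end{thm}

The constants are given in \eqref{constants} in terms of Selberg integrals and Euler products. For the group version the Euler product is equal to $1$.

\begin{thm}\label{mainSp}
Let $g\ge2$. The number of conjugacy classes in $\Sp_{2g}(\Z)$ with squarefree characteristic polynomial of Mahler measure at most $X$ is
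\[
2^g\Li(X^{2g})+O\Big(\frac{X^{2g}}{\log^2X}\Big).
\]
\end{thm}

We say that a squarefree monic reciprocal polynomial has \emph{Salem type} if exactly one of its roots lies outside the unit circle. For irreducible $f\in\Z[t]$ of degree at least $4$, this means that $f(t)$ or $f(-t)$ is the minimal polynomial of a Salem number. These polynomials produce the whole main term.

\begin{thm}\label{mainSalem}
Write the count in any one of the three theorems above as $(c+o(1))X^\alpha/\log X$. The polynomials of Salem type contribute
\[
c\alpha\Li(X^\alpha)+O(X^{\alpha-\gamma})
\]
for some $\gamma>0$ depending on $g$. All other polynomials together contribute $O(X^\alpha/\log^2X)$.
\end{thm}

A knot of Salem type has a Milnor signature $\pm2$ at each of the $g-1$ roots on the upper unit semicircle. These add up to the signature of the knot, and we can find their distribution.

\begin{thm}\label{mainsig}
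Order the knots of Salem type and genus $g$ by Mahler measure. In dimension $4a+1$, with $g\ge2$, the vector of Milnor signatures is equidistributed in $\{\pm2\}^{g-1}$. In dimension $4a+3$, with $g\ge3$ odd, it is equidistributed among the vectors in $\{\pm2\}^{g-1}$ whose sum is divisible by $8$.
\end{thm}

\begin{rem}
For $(4a+3)$-knots of even genus we obtain only an upper bound. There the unit group typically has rank at least two and we know just one unit, so finding the true order of growth is a problem of the same kind as Hooley's. We also prove nothing new about Miller's heuristics for non-fibered knots.
\end{rem}

\subsection{Outline}
The monodromy of a knot is itself a unit. When the unit group has rank one, this unit is almost always fundamental, so the regulator is $\log M(f)$. When the rank is larger, the regulator is almost always $\gg\log^2X$. We prove both facts in Section~\ref{typical}. It then remains to average the product of class number and regulator, including non-maximal orders and non-invertible ideals.

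In Section~\ref{mass} we write this product as a product of $p$-adic densities. This follows Gekeler \cite{Ge} and Achter, Altu\u g, Garcia and Gordon \cite{AAGG}, who did so for isogeny classes over finite fields. We control the densities at bad primes by theorems of Aizenbud and Avni \cite{AA} and of Cluckers, Glazer and Hendel \cite{CGH}. Products of this kind were averaged for elliptic curves by David, Koukoulopoulos and Smith \cite{DKS}. In Section~\ref{average} we average ours using a large sieve in the style of Duke and Kowalski \cite{DK}. The Salem polynomials themselves, without class numbers, were counted by G\"otze and Gusakova \cite{GG}.

Below, $\epsilon$ is an arbitrary positive number, on which implied constants may depend. The letter $\gamma$ denotes a small positive number depending on $g$, which may change from line to line. We always take $X$ large.

\section{From fibered knots to lattices}\label{knots}

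\subsection{Preliminaries on fibered knots}
Let $n=2q-1\ge5$. We use the conventions of \cite{Mi}: an $n$-knot is an oriented, locally flat PL sphere $S^n\subset S^{n+2}$, taken up to ambient isotopy. It is \emph{fibered simple} if its exterior is a bundle over $S^1$ whose fiber is a $(q-1)$-connected Seifert hypersurface. Its \emph{genus} is half the rank of the $q$th homology group of the fiber.

\begin{thm}[\cite{Le,Tr,Du,Ka}]
The Seifert matrix of the fiber gives a bijection from fibered simple $n$-knots of genus $g$ to congruence classes of $2g\times2g$ integer matrices $P$ such that $P$ and $P+(-1)^qP^T$ are both unimodular.
\end{thm}

\begin{defn}
A \emph{triple} $(L,B,A)$ over $\Z$ or $\Z_p$ consists of a free module $L$ of rank $2g$, a unimodular bilinear form $B$ on $L$ that is alternating or symmetric, and an isometry $A$ of $B$.
\end{defn}

\begin{cor}\label{dictionary}
Fibered simple $n$-knots of genus $g$ correspond to isomorphism classes of triples over $\Z$ with $\det(1-A)=\pm1$. The form is alternating if $n=4a+1$ and symmetric if $n=4a+3$. The Alexander polynomial is $\det(t-A)$.
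\end{cor}
\begin{proof}
Put $B=P+(-1)^qP^T$ and $A=(-1)^{q+1}P^{-1}P^T$. Then $A^TBA=B$ and $1-A=P^{-1}B$. The inverse construction is $P=B(1-A)^{-1}$, as one checks using $(1-A)^{-1}+(1-A^{-1})^{-1}=1$.
\end{proof}

Likewise, the conjugacy classes in $\Sp_{2g}(\Z)$ correspond to all alternating triples over $\Z$.

\subsection{Three families of polynomials}
In every case the characteristic polynomial is $f(t)=t^gh(t+t^{-1})$ with $h$ monic of degree $g$. It is squarefree exactly when
\[
\delta=h(2)h(-2)\disc h
\]
is nonzero. For a knot, $h(2)=f(1)$ is a sign $\eta=\pm1$.

In the symmetric case there is one more well-known constraint; compare \cite{GM}. The alternating matrix $P-P^T=B(1+A)(1-A)^{-1}$ is congruent to $B$ modulo $2$, so its Pfaffian $y$ is odd. Taking determinants gives
\begin{equation}\label{pfaffian}
y^2=(-1)^g\det B\cdot h(-2)/h(2).
\end{equation}
Since $h(-2)\equiv h(2)\pmod4$, we get $(-1)^g\det B=1$ and $h(-2)=\eta y^2$.

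We therefore consider the following families $h=h_u$, with $u\in\Z^d$:
\begin{align*}
\cC&:\quad h=x^g+u_1x^{g-1}+\dots+u_g,\\
\cK_1^\eta&:\quad h=(x-2)(x^{g-1}+u_1x^{g-2}+\dots+u_{g-1})+\eta,\\
\cK_3^\eta&:\quad h=(x^2-4)(x^{g-2}+u_1x^{g-3}+\dots+u_{g-2})-\eta u_{g-1}(u_{g-1}+1)(x-2)+\eta.
\end{align*}
We assume $g\ge2$ in the first two families and $g\ge3$ in the last. In $\cK_3^\eta$ we put $y=2u_{g-1}+1$, so that $h(-2)=\eta y^2$. Each polynomial in that family occurs twice.

Fix a family. For $\delta(u)\ne0$, let $N(u)$ be the number of isomorphism classes of triples over $\Z$ with polynomial $f_u$. The type of the form, a polynomial $D(u)$, and three exponents are given by the following table.
\[
\begin{array}{c|cccccc}
&B&d&D&w&\kappa&\alpha=w+\kappa\\\hline
\cC&\text{alternating}&g&\delta&g&g&2g\\
\cK_1^\eta&\text{alternating}&g-1&\delta&g-1&g-\frac12&2g-\frac32\\
\cK_3^\eta&\text{symmetric}&g-1&\disc h&g-\frac32&g-1&2g-\frac52
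\end{array}
\]
Let $\cB_X\subset\R^d$ be the box $|u_i|\le C_0X$, except that in $\cK_3^\eta$ we require $|u_{g-1}|\le C_0X^{1/2}$. We choose $C_0$ so that $\cB_X$ contains every real $u$ with $M(f_u)\le X$. Then $\vol\cB_X\asymp X^w$, and $w\ge1$. On $\cB_X$ we have $M(f_u)\ll X$ and $|D(u)|^{1/2}\ll X^\kappa$.

\section{A mass formula}\label{mass}

\subsection{The torus of automorphisms}
Suppose $\delta(u)\neq0$. Put $R=\Z[t]/(f)$ and $K=R\otimes\Q$, with the involution $\bar t=t^{-1}$. Its fixed algebra is $F=\Q[x]/(h)$, where $x=t+t^{-1}$. Let $T$ be the $g$-dimensional torus with $T(\Q)=\{s\in K:s\bar s=1\}$. We use the same notation over $\Z_p$ when $u\in\Z_p^d$.

For any triple with polynomial $f$, we can identify $L\otimes\Q$ with $K$ so that $A$ is multiplication by $t$. The form is then
\begin{equation}\label{trace}
B(v,v')=\Tr_{K/\Q}(\beta\theta v\bar v'),\qquad \beta\in F^\times.
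\end{equation}
Here $\theta^{-1}=(t-t^{-1})h'(x)$ in the alternating case and $\theta^{-1}=h'(x)$ in the symmetric case. The class of $\beta$ modulo norms from $K$ is a complete invariant of the triple over $\Q$. The group of rational automorphisms is $T(\Q)$.

Over an algebraic closure, write the roots of $f$ as $t_i^{\pm1}$ for $1\le i\le g$, and put $x_i=t_i+t_i^{-1}$. This gives coordinates $s_1,\dots,s_g$ on $T$. Set
\[
\omega_0=\bigwedge_i ds_i/s_i,\qquad \omega=D(u)^{-1/2}\omega_0.
\]
The Lie algebra of $T$ contains the lattice $R^-=\{v-\bar v:v\in R\}$, which has the basis $(t-t^{-1})x^j$ for $0\le j<g$. On this basis $\omega_0$ takes the value
\begin{equation}\label{weylden}
\pm\prod_i(t_i-t_i^{-1})\prod_{i<j}(x_i-x_j)=\pm\delta^{1/2}.
\end{equation}
So $\omega$ takes the value $\pm1$ in the alternating case and $\pm y$ in the symmetric case. In particular $\omega$ is defined over the base field. We measure volumes on $T(\R)$ and $T(\Q_p)$ with $|\omega|$.

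Let $L(s)=\zeta_K(s)/\zeta_F(s)$ be the Artin $L$-function of $T$. Write $L_p$ for its Euler factor at $s=1$, and $L^*$ for its leading Laurent coefficient there.

\subsection{Local masses}
For $u\in\Z_p^d$ with $\delta(u)\ne0$, define
\[
m_p(u)=\sum\frac1{\vol\Aut(L,B,A)},
\]
summed over the isomorphism classes of triples over $\Z_p$ with polynomial $f_u$.

\begin{prop}\label{local}
The sum defining $m_p(u)$ is finite, and the following hold.
\begin{enumerate}[(i)]
\item If $p\nmid2\delta(u)$, the sum has one term and $m_p(u)=L_p$.
\item If $u'\equiv u\pmod{p(\disc f_u)^2}$, then $m_p(u')=m_p(u)$.
\item The function $m_p$ extends continuously to $\Z_p^d$, and $\sigma_p:=\int_{\Z_p^d}m_p(u)\,du$ is positive. In the family $\cC$ we have $\sigma_p=1$.
\item Uniformly in $p$ and $u$, we have $m_p(u)=1+O(p^{-1/2})$.
\end{enumerate}
\end{prop}

The last two parts rest on the following results.

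\begin{thm}\label{FRS}
Let $\pi:V\to Y$ be a dominant morphism of $\Z$-schemes of finite type, with $V_\Q$ and $Y_\Q$ smooth and geometrically irreducible. Suppose $\pi_\Q$ is flat of relative dimension $r$, and that its fibers are reduced and have rational singularities.
\begin{enumerate}[(a)]
\item \cite[Theorem 3.4]{AA} For every $p$, the pushforward of a smooth compactly supported measure on $V(\Q_p)$ has continuous density on $Y(\Q_p)$.
\item \cite[Theorem A]{CGH} Uniformly for large $p$, $j\ge1$, and $v\in Y(\Z/p^j)$ with reduction $\bar v\in Y(\F_p)$,
\[
p^{-jr}\#\pi^{-1}(v)=p^{-r}\#\pi^{-1}(\bar v)+O(p^{-1}).
\]
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Proposition~\ref{local}]
Since $f'(t)=t^{g-1}(t-t^{-1})h'(x)$, the form \eqref{trace} with $\beta=1$ is unimodular on $R$ in the alternating case. In the symmetric case it is unimodular when $y$ is a $p$-adic unit. So $m_p(u)>0$ in these cases.

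(i) Here $R$ is \'etale over $\Z_p$. Every $L$ is free over $R$, and every unit of the fixed ring is a norm. So there is one triple. Its automorphism group is $T(\Z_p)$, which has volume $p^{-g}\#T(\F_p)=L_p^{-1}$.

(ii) The element $f_u'(t)$ divides $\disc f_u$ in $R$. By Hensel's lemma, $f_{u'}$ has a unique root $t'\in R$ with $t'\equiv t\pmod{pf_u'(t)}$. By Nakayama's lemma, $t'$ generates $R$. The ideal $f_u'(t)R$ is stable under the involution and $f_{u'}$ is reciprocal, so uniqueness gives $1/\bar t'=t'$. Thus $u$ and $u'$ give isomorphic rings with involution. This isomorphism matches the triples, their automorphism groups and the lattices $R^-$. In the symmetric case $|y|_p$ is also unchanged. Hence the masses agree.

For (iii) and (iv) we express $m_p$ as a density. In the alternating case put $V=G=\Sp_{2g}$, let $Y=\A^g$ be the space of monic polynomials $h=x^g+a_1x^{g-1}+\dots+a_g$, and let $\pi(A)=h$. Give $Y$ the volume form $dv=da_1\cdots da_g$.

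In the symmetric case let $B_0$ be the sum of $g$ hyperbolic planes, put $G=\SO(B_0)$, and let $V\subset G$ be the open set where $\det(1-A)$ is invertible. Let $Y$ be the space of pairs $(h,y)$ with $h(2)$ invertible and $h(-2)=h(2)y^2$. Define
\[
\pi(A)=\big(h,\ \Pf(B_0(1+A)(1-A)^{-1})\big).
\]
Over $\Z[1/2]$, the space $Y$ is open in $\A^g$, with coordinates $a_1,\dots,a_{g-2},h(2),y$. Let $dv$ be the corresponding volume form. Then $da_1\cdots da_g=\pm\frac12yh(2)\,dv$.

In both cases $u$ determines a point $v(u)\in Y(\Q_p)$. We claim that the triples correspond to the $G(\Z_p)$-orbits on the fiber of $V(\Z_p)$ over $v(u)$, and that their automorphism groups are the stabilizers. In the alternating case this is clear. In the symmetric case $B=P+P^T$ is even, and $(-1)^g\det B$ is a square by \eqref{pfaffian}, so $B\cong B_0$ over $\Z_p$. An isometry of determinant $-1$ exchanges the distinct fibers over $(h,y)$ and $(h,-y)$. The claim follows.

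Let $A$ lie in this fiber, and identify its centralizer with $T$. By Weyl's formula, the conjugation map $G/T\times T\to G$ has Jacobian $\det(1-\Ad A\mid\mathfrak g/\mathfrak t)=\pm D(u)$ at $A$. By the computation \eqref{weylden}, the pullback of $dv$ to $T$ is $\pm\ell D(u)\omega$ at $A$, where $\ell=1$ in the alternating case and $\ell=2$ in the symmetric case. So $\pi$ is a submersion along the fiber. The orbits are open in the fiber, which is compact, so there are finitely many.

Moreover, if $\omega_G$ is an invariant volume form on $G$, then $\omega_G/dv=\pm\ell^{-1}\omega_G/\omega$ on the orbit of $A$. Its $G(\Z_p)$-orbit therefore has volume $|\ell|_p^{-1}\vol G(\Z_p)/\vol\Aut(L,B,A)$. Summing over orbits gives
\begin{equation}\label{density}
m_p(u)=|\ell|_p\,\nu_p(v(u)).
\end{equation}
Here $\nu_p$ is the density of the pushforward of the Haar probability measure of $G(\Z_p)$, restricted to $V(\Z_p)$.

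The map $\pi_\Q$ is the adjoint quotient of $\Sp_{2g}$ in the alternating case. In the symmetric case, the Cayley transform identifies it with the adjoint quotient of $\mathfrak{so}_{2g}$ over an open subset of the base. These maps are flat, with normal and geometrically irreducible fibers \cite{Ko,St}. Each geometric fiber is a homogeneous bundle whose fiber is the nilpotent cone of a reductive Lie algebra \cite[Section 3]{Sl}, so it has rational singularities \cite{He}. Thus Theorem~\ref{FRS} applies.

Part (a) of that theorem gives continuity. We have seen that $m_p$ is not identically zero, so $\sigma_p>0$. In the family $\cC$, \eqref{density} shows that $m_p$ is a probability density. This proves (iii). For large $p$ all fibers of $\pi$ modulo $p$ are geometrically irreducible, so (iv) follows from part (b) and the Lang--Weil estimate. For the finitely many other primes it follows from continuity.
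\end{proof}

\subsection{The global formula}
For $u\in\Z^d$ with $\delta(u)\neq0$, define the singular series
\[
\fS(u)=L^*\prod_{p\mid2\delta(u)}\frac{m_p(u)}{L_p}.
\]
Suppose $h$ has $e$ roots in $(-2,2)$, $r_1$ other real roots, and $r_2$ pairs of nonreal roots. Then
\[
T(\R)\cong(S^1)^e\times(\R^\times)^{r_1}\times(\C^\times)^{r_2}.
\]
Let $T(\R)^1$ be the subgroup on which every rational character has absolute value $1$. Give it the measure induced by $|\omega|$ and a basis of the rational characters. If $f$ is irreducible, then $T(\R)^1=T(\R)$.

\begin{prop}\label{global}
Summing over the isomorphism classes of triples over $\Z$ with polynomial $f_u$, we have
\[
\sum\vol\big(T(\R)^1/\Aut(L,B,A)\big)\le4^g\,\fS(u).
\]
If $f_u$ is irreducible and $e\ge1$, the sum is equal to $2^e\,\fS(u)$.
\end{prop}
\begin{proof}
Call a choice of one isomorphism class of triples over each $\Z_p$ a \emph{local type}. A local type determines the class of $\beta$ modulo norms at every finite place of $F$. Let $U=\prod_pU_p$ be the product of its automorphism groups.

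Fix a local type and a global class $\beta$ compatible with it. The triples with these invariants are parametrized by $T(\Q)\backslash T(\A_f)/U$, and each has automorphism group $T(\Q)\cap U$. By the definition of the Tamagawa number $\tau(T)$, they contribute
\begin{equation}\label{onetype}
\tau(T)L^*\prod_p(L_p\vol U_p)^{-1}
\end{equation}
to the sum. The total of \eqref{onetype} over all local types is $\tau(T)\fS(u)$.

The torus $T$ has one factor for each field factor of $F$. This factor is either a restriction of scalars of $\mathbb G_m$, with Tamagawa number $1$, or a restriction of scalars of a quadratic norm-one torus, with Tamagawa number $2$ \cite{On}. By the Hasse norm theorem, a compatible class $\beta$ is determined by its signs at the $e$ real places of $F$ that become complex in $K$. This proves the inequality.

Now suppose $K$ is a field and $e\ge1$. By class field theory, the only constraint on the $e$ signs is that their product is prescribed by the local type. So each local type has $2^{e-1}$ compatible classes, and $\tau(T)=2$.
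\end{proof}

\begin{cor}\label{pointwise}
If $u\in\cB_X\cap\Z^d$ and $\delta(u)\ne0$, then $\fS(u)\ll X^\epsilon$ and $N(u)\ll X^{\kappa+\epsilon}$.
\end{cor}
\begin{proof}
The function $L(s)$ is a product of at most $g$ Hecke $L$-functions of bounded degree and conductor $X^{O(1)}$, so $L^*\ll X^\epsilon$. Each factor $m_p/L_p$ is $O(1)$, which gives the first bound.

Every automorphism is a unit of $K$. Roots of unity of bounded degree are bounded in number, and other units of bounded degree have height $\gg1$. So Minkowski's theorem gives $\vol(T(\R)^1/\Aut)\gg|D(u)|^{-1/2}$. Now apply Proposition~\ref{global}.
\end{proof}

\section{Units for a typical polynomial}\label{typical}

Let $W$ be the group of signed permutations of $g$ letters in the alternating case. In the symmetric case let it be the subgroup with an even number of sign changes. It acts on $(t_1,\dots,t_g)$ by permuting and inverting coordinates.

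\begin{lemma}\label{galois}
Over both $\Q(u)$ and $\C(u)$, the polynomial $f_u$ has Galois group $W$.
\end{lemma}
\begin{proof}
For $\cC$ let $E=\mathbb G_m^g$. For the knot families let $E\subset\mathbb G_m^g$ be the hypersurface $\prod_i(2-x_i)=\eta$. Map $E$ to $\A^d$ by setting $h_u=\prod_i(x-x_i)$, and in the symmetric case also $y=\prod_i(1+t_i)/(1-t_i)$. Over $\delta\neq0$ this map is a $W$-torsor. So it suffices to show that $E$ is geometrically irreducible.

This is clear for $\cC$. In the other cases put $\Pi=\prod_{i\ge2}(2-x_i)$. Then $E$ is the double cover of $\{\Pi\ne0\}\subset\mathbb G_m^{g-1}$ given by $t_1^2-(2-\eta/\Pi)t_1+1=0$. Its discriminant is $(1-4\eta\Pi)/\Pi^2$. This is not a square, because $\Pi$ has a simple pole along $t_2=0$.
\end{proof}

By a \emph{unit of $T$} we mean an element of $T(\Q)$ that is integral over $\Z$.

\begin{defn}
A point $u\in\cB_X\cap\Z^d$ is \emph{typical} if:
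\begin{enumerate}[(a)]
\item $\delta(u)\ne0$ and $f_u$ has Galois group $W$;
\item every unit of $T$ other than $\pm1$ has Mahler measure greater than $X^{1/(2g)}$;
\item $t$ is not of the form $\pm s^j$ with $j\ge2$ and $s$ a unit of $T$;
\item $|u_1|\ge X^{3/4}$;
\item in the alternating case, some odd prime divides $h(-2)$ exactly once.
\end{enumerate}
\end{defn}

Condition (a) has two consequences that we use repeatedly. First, the stabilizer of $t_1$ in $W$ has orbits of sizes $1$, $1$ and $2g-2$ on the roots. So $K$ is a field whose only subfields are $\Q$, $F$ and $K$. In particular, every $s\in T(\Q)$ other than $\pm1$ generates $K$.

Second, a given field $K$ arises from only $O((\log X)^{2g})$ points $u\in\cB_X$. Indeed, $t$ is a unit whose logarithmic embedding has length $O(\log X)$, while nonzero vectors in the unit lattice have length $\gg1$.

\begin{lemma}\label{few}
All but $O(X^{w-1/5})$ points of $\cB_X\cap\Z^d$ are typical.
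\end{lemma}
\begin{proof}
By Lemma~\ref{galois}, the points failing (a) form a thin set. The large sieve shows that a fixed thin set has $O(S^{d-1/2}\log S)$ integer points in any cube of side $S$ \cite[Chapters 12 and 13]{Se}. Covering $\cB_X$ by cubes of side $X^{1/2}$, we get $O(X^{w-1/4}\log X)$ such points. Assume (a) from now on.

There are $O(S^g)$ monic reciprocal integer polynomials of degree $2g$ and Mahler measure at most $S$. So (b) fails for only $O(X^{1/2})$ fields, and hence for $O(X^{1/2+\epsilon})$ points.

If (c) fails, we may assume that $t=s^j$ with $j$ prime, or that $t=-s^2$. Then $j\ll\log X$, and $s$ has Mahler measure $O(X^{1/2})$. This leaves $O(X^{g/2}\log X)$ possibilities for $f$, which suffices for $\cC$. In the knot families $1-t$ is a unit, so $1-s$ or $s+s^{-1}$ is a unit. This puts one linear condition on the minimal polynomial of $s$, up to a choice of sign, and leaves $O(X^{(g-1)/2}\log X)$ possibilities. In each family the bound is $O(X^{w-1/2}\log X)$.

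Condition (d) fails for $O(X^{w-1/4})$ points. Finally, in the alternating case $h(-2)$ is a nonconstant linear function of $u_d$. Only $O(X^{1/2})$ integers of size $O(X)$ have powerful odd part, so (e) fails for $O(X^{w-1/2})$ points.
\end{proof}

\begin{prop}\label{classnumber}
Let $u$ be typical. If $f_u$ has Salem type, then
\[
N(u)=\frac{\fS(u)\,|D(u)|^{1/2}}{\pi^{g-1}\log M(f_u)}.
\]
Otherwise $N(u)\ll\fS(u)X^\kappa/\log^2X$.
\end{prop}
\begin{proof}
By (d), $f$ has a root of modulus $\gg X^{3/4}$. This root is real, since otherwise $M(f)\gg X^{3/2}$. So $r_1\ge1$. The units of $T$ form a group of rank $r=r_1+r_2$, whose torsion subgroup is $\{\pm1\}$. Thus $r=1$ exactly when $f$ has Salem type.

Suppose $r=1$. By (c), the units of $T$ are the elements $\pm t^j$ with $j\in\Z$. These are automorphisms of every triple, so they form the full automorphism group of every triple. A fundamental domain for this group in $T(\R)=(S^1)^{g-1}\times\R^\times$ is $(S^1)^{g-1}\times[1,M(f))$. Its volume is $|D|^{-1/2}(2\pi)^{g-1}\log M(f)$. Proposition~\ref{global}, with $e=g-1$, gives the formula.

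Suppose $r\ge2$. The logarithmic embedding sends each automorphism group to a lattice in $\R^r$. By (b), its nonzero vectors have length $\gg\log X$. By Minkowski's theorem, every volume in Proposition~\ref{global} is therefore $\gg|D|^{-1/2}\log^2X$.
\end{proof}

\section{Averaging the singular series}\label{average}

\subsection{Truncation by the large sieve}
Fix a large constant $p_0\ge4g^4$. If $p>p_0$ and $p\nmid\delta(u)$, let $b_u(p)$ be the number of roots of $f_u$ in $\F_p$ minus the number of roots of $h_u$ in $\F_p$. Otherwise put $b_u(p)=0$. Then $|b_u(p)|\le g$. Extend $b_u$ to a completely multiplicative function, and note that $b_u(n)$ depends only on $u$ modulo $n$.

For typical $u$, the function $L(s)$ is the $L$-function of the standard $g$-dimensional representation $\rho_u$ of the Galois group $W$. This representation is faithful, self-dual and irreducible. It is induced from the quadratic character of $K/F$. Its Frobenius trace at a prime $p>p_0$ not dividing $\delta(u)$ is $b_u(p)$.

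\begin{lemma}\label{sieve}
There is a constant $C$ such that, for $S\ge X^C$ and any complex numbers $z_n$,
\[
\sum_{u\text{ typical}}\Big|\sum_{n\le S}z_nb_u(n)\Big|^2\ll X^\epsilon S\sum_{n\le S}|z_n|^2.
\]
\end{lemma}
\begin{proof}
Let $u$ and $u'$ be typical. The series $\sum b_u(n)b_{u'}(n)n^{-s}$ equals $L(s,\rho_u\otimes\rho_{u'})$ times an Euler product that is holomorphic and $O(X^\epsilon)$ for $\Re s\ge3/4$. By Mackey's formula, $L(s,\rho_u\otimes\rho_{u'})$ is a product of Hecke $L$-functions of bounded degree and conductor $X^{O(1)}$. It is entire unless $\rho_u\cong\rho_{u'}$. In that case its only pole is a simple one at $s=1$, with residue $O(X^\epsilon)$. Mellin inversion and the convexity bound give
\[
\sum_nb_u(n)b_{u'}(n)\exp(-n/S)\ll X^\epsilon S\cdot\mathbf 1_{\rho_u\cong\rho_{u'}}+X^{O(1)}S^{3/4}.
\]
If $\rho_u\cong\rho_{u'}$, the two splitting fields agree. For fixed $u$ this leaves $O(1)$ possible fields $K$, and so $O(X^\epsilon)$ points $u'$. Hence the sum of the right side over $u'$ is $O(X^\epsilon S)$ once $C$ is large. The lemma follows by duality.
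\end{proof}

Let $c_u$ be the multiplicative function, supported on squarefree integers, with
\[
c_u(p)=m_p(u)\Big(1-\frac{b_u(p)}p\Big)-1.
\]
By Proposition~\ref{local}, it is defined for all $u\in\Z^d$. We have $c_u(p)\ll p^{-1/2}$ always, and $c_u(p)\ll p^{-2}$ when $p\nmid\delta(u)$. Put
\[
\fS_H(u)=\sum_{n\le H}\sum_{k\le H}\frac{b_u(n)}n\,c_u(k).
\]

\begin{lemma}\label{truncate}
Let $H=X^{\gamma_0}$, where $0<\gamma_0<1$ is fixed. There is a $\gamma>0$, depending on $\gamma_0$, such that $\fS(u)=\fS_H(u)+O(X^{-\gamma})$ for all but $O(X^{1/4})$ typical $u$.
\end{lemma}
\begin{proof}
The series $Z_u(s)=\sum b_u(n)n^{-s}$ is the entire function $L(s)$ times an Euler product that is holomorphic and $O(X^\epsilon)$ for $\Re s\ge3/4$. Comparing Euler factors gives
\[
\fS(u)=Z_u(1)\sum_kc_u(k).
\]
We have $Z_u(1)\ll X^\epsilon$ and $\sum_k|c_u(k)|k^{1/4}\ll X^\epsilon$. So the terms with $k>H$ can be dropped, and it remains to truncate $Z_u(1)$.

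If $S$ is a large fixed power of $X$, the convexity bound gives
\[
Z_u(1)=\sum_{n\le S^2}\frac{b_u(n)}n\exp(-n/S)+O(X^{-1}).
\]
For $n\le H$ we may replace the exponential by $1$. Split the other terms into $O(\log X)$ sums $\Sigma_u$, each over a range contained in some $(Q,2Q]$ with $Q\ge H$.

Put $j=\lceil C/\gamma_0\rceil$. Then $\Sigma_u^j=\sum_{n\le(2Q)^j}z_nb_u(n)$, where the coefficients $z_n\ll X^\epsilon Q^{-j}$ do not depend on $u$. Lemma~\ref{sieve} gives $\sum_u|\Sigma_u|^{2j}\ll X^\epsilon$. Hence $|\Sigma_u|\le X^{-1/(10j)}$ with $O(X^{1/5+\epsilon})$ exceptions. Summing over the ranges finishes the proof.
\end{proof}

\subsection{The mean value}
\begin{prop}\label{mean}
The product $\sigma=\prod_p\sigma_p$ converges to a positive number. If $\Omega\subset\cB_X$ is a semi-algebraic set of bounded complexity, then
\[
\sum_{u\in\Omega\text{ typical}}\fS(u)=\sigma\vol\Omega+O(X^{w-\gamma}).
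\]
\end{prop}
\begin{proof}
Let $\mu(n,k)$ be the integral of $b_u(n)c_u(k)/n$ over $u\in\prod_p\Z_p^d$. It factors over the primes. By Lemma~\ref{galois}, the varieties $f_u(t)=0$ and $h_u(x)=0$ are geometrically irreducible. So the Lang--Weil estimate shows that $b_u(p)$ has mean $O(p^{-1/2})$. Also, $p\mid\delta(u)$ holds with density $O(1/p)$, so $|c_u(p)|$ has mean $O(p^{-3/2})$. Therefore
\[
\mu(p,1)\ll p^{-3/2},\qquad|\mu(p^j,1)|\le(g/p)^j,\qquad\mu(p^j,p)\ll(g/p)^jp^{-3/2}\quad(j\ge0).
\]
It follows that $\sum_{n,k}|\mu(n,k)|(nk)^{1/4}$ converges. The factor of $\sum\mu(n,k)$ at $p$ is $\sigma_p$, so $\sigma_p=1+O(p^{-3/2})$. Since every $\sigma_p$ is positive, $\sigma>0$. Moreover
\begin{equation}\label{mu}
\sum_{n,k\le H}\mu(n,k)=\sigma+O(H^{-1/4}).
\end{equation}

Suppose first that $\Omega$ is a box with sides parallel to the axes. Take $H=X^{\gamma_0}$ with $\gamma_0\le1/100$, and fix $n,k\le H$. Let $q(u)$ be the largest divisor of $\disc f_u$ composed of primes dividing $k$, with $q(u)=\infty$ if the discriminant is zero. There are $O(X^\epsilon)$ possible values $q\le X^{1/10}$. For each of them, Proposition~\ref{local}(ii) shows that both
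\[
\mathbf 1_{q(u)=q}\qquad\text{and}\qquad\mathbf 1_{q(u)=q}\,b_u(n)c_u(k)/n
\]
are periodic modulo $nkq^2\le X^{1/4}$. Both functions are $O(1)$, and the sides of $\cB_X$ are $\gg X^{1/2}$. So their sums over $\Omega$ equal $\vol\Omega$ times their means, up to $O(X^{w-1/4})$.

Since $\disc f_u$ is a nonzero polynomial in $u$, there is a $\gamma_1>0$ such that $p^j\mid\disc f_u$ holds with density $O(p^{-j\gamma_1})$, uniformly in $p$ and $j$. Hence $q(u)>X^{1/10}$ holds with density $O(X^{-\gamma_1/20+\epsilon})$. By the previous paragraph applied to the complementary condition, it holds for $O(X^{w-\gamma_2})$ integer points of $\Omega$. Here $\gamma_2>0$ does not depend on $\gamma_0$.

We now sum over the $H^2$ pairs $(n,k)$, choosing $\gamma_0$ small in terms of $\gamma_1$ and $\gamma_2$. With \eqref{mu}, this gives
\[
\sum_{u\in\Omega\cap\Z^d}\fS_H(u)=\sigma\vol\Omega+O(X^{w-\gamma}).
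\]
We have $\fS_H(u)\ll H$ for all $u$, and $\fS(u)\ll X^\epsilon$ for typical $u$. So the exceptional points in Lemmas~\ref{few} and~\ref{truncate} contribute $O(X^{w-\gamma})$. This proves the proposition for boxes.

For general $\Omega$, cut $\cB_X$ into $Q^d$ congruent boxes. The boundary of $\Omega$ lies in a hypersurface of bounded degree, so it meets $O(Q^{d-1})$ of them. Since $\fS\ge0$, the total error is $O(X^w/Q+Q^dX^{w-\gamma})$. We take $Q$ to be a small power of $X$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{The real integral}
Let $\Omega_X\subset\cB_X$ be the set of real $u$ for which $f_u$ has Salem type and $M(f_u)\le X$. Equivalently, $h_u$ has $g-1$ distinct roots in $(-2,2)$ and one root with $2<|x|\le X+X^{-1}$. This set is semi-algebraic of bounded complexity. Define the Selberg integral
\[
J(s)=\int_{-2<x_1<\dots<x_{g-2}<2}\ \prod_i(2-x_i)(2+x_i)^s\prod_{i<j}(x_i-x_j)^2\,dx,
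\]
with $J(s)=1$ if $g=2$.

\begin{lemma}\label{real}
We have $\int_{\Omega_X}|D(u)|^{1/2}\,du=IX^\alpha+O(X^{\alpha-\gamma})$, where
\[
I=\frac{(2\pi)^{g-1}}g\ \text{ for }\cC,\qquad I=\frac{4J(1/2)}{4g-3}\ \text{ for }\cK_1^\eta,\qquad I=\frac{2J(-1/2)}{4g-5}\ \text{ for }\cK_3^\eta\text{ with $g$ odd},
\]
and $I=0$ for $\cK_3^\eta$ with $g$ even.
\end{lemma}
\begin{proof}
Put $v_i=u_i/X$, except that $v_{g-1}=u_{g-1}/X^{1/2}$ in $\cK_3^\eta$. In the three families respectively, let $\phi$ be the polynomial
\[
v_1x^{g-1}+\dots+v_g,\qquad v_1x^{g-2}+\dots+v_{g-1},\qquad(x+2)(v_1x^{g-3}+\dots+v_{g-2})-\eta v_{g-1}^2.
\]
Let $\psi=\phi$ for $\cC$, and $\psi=(x-2)\phi$ for the knot families. Then $h_u/X=\psi+O(X^{-1/2})$, coefficient by coefficient.

Discard the $v$ for which $|v_1\phi(2)\phi(-2)\disc\psi|$ is less than a small negative power of $X$. They form a set of measure $O(X^{-\gamma})$. For the remaining $v$, Rouch\'e's theorem shows that $h_u$ has exactly one root within $X^{-1/4}$ of each root of $\psi$. Its last root is $-u_1+O(X^{1/4})$.

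So, up to a set of measure $O(X^{-\gamma})$, the region $\Omega_X$ corresponds to the following conditions: $|v_1|\le1$, all roots of $\phi$ lie in $(-2,2)$, and, in the knot families, the root of $h_u$ near $2$ is less than $2$. Since $h_u(2)=\eta$, the last condition says that $v_1$ has sign $\eta$.

Put $c=|v_1|$. Let $x_i$ now denote the roots of $\phi$ in increasing order, and put $\Delta=\prod_{i<j}|x_i-x_j|$. We have $X^{2-2g}\disc h_u=v_1^2\disc\psi+O(X^{-1/2})$. Hence, in the three families respectively, $X^{-\kappa}|D|^{1/2}$ is within $O(X^{-1/4})$ of
\[
c^g\Delta\prod_i(4-x_i^2)^{1/2},\qquad2c^{g-1/2}\Delta\prod_i(2-x_i)(2+x_i)^{1/2},\qquad c^{g-1}\Delta\prod_i(2-x_i).
\]
Lebesgue measure on the coefficients of $\phi$ is $c^{\deg\phi}\Delta\,dc\,dx$.

For $\cC$, the integral over $v_1\in[-1,1]$ gives $1/g$. The monic orthogonal polynomials for the weight $(4-x^2)^{1/2}$ all have squared norm $2\pi$, so the integral over the ordered roots gives $(2\pi)^{g-1}$. For $\cK_1^\eta$ we get $J(1/2)\int_0^12c^{2g-5/2}\,dc$.

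For $\cK_3^\eta$ we have $\phi(-2)=-\eta v_{g-1}^2$, while in our region $\phi(-2)$ has sign $(-1)^g\eta$. So the region is empty if $g$ is even. If $g$ is odd, the map $v\mapsto\phi$ is two-to-one with Jacobian $2|\phi(-2)|^{1/2}$. We get $J(-1/2)\int_0^1c^{2g-7/2}\,dc$.
\end{proof}

\subsection{Proof of Theorems~\ref{main1}--\ref{mainSalem}}
By Corollary~\ref{pointwise} and Lemma~\ref{few}, the points that are not typical contribute $O(X^{\alpha-1/5+\epsilon})$ to $\sum N(u)$. By Propositions~\ref{classnumber} and~\ref{mean}, the typical points that do not have Salem type contribute $O(X^\alpha/\log^2X)$.

For the points of Salem type, apply Proposition~\ref{mean} to the sets $\{u\in\Omega_X:|D(u)|\ge s^2\}$ and integrate over $0\le s\ll X^\kappa$. Using Proposition~\ref{classnumber} and Lemma~\ref{real}, we obtain
\[
\sum_{u\in\Omega_X\cap\Z^d}N(u)\log M(f_u)=\frac{\sigma I}{\pi^{g-1}}X^\alpha+O(X^{\alpha-\gamma}).
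\]
By partial summation,
\[
\sum_{u\in\Omega_X\cap\Z^d}N(u)=\frac{\alpha\sigma I}{\pi^{g-1}}\Li(X^\alpha)+O(X^{\alpha-\gamma}).
\]

For $\cC$ we have $\sigma=1$, so the coefficient of $\Li(X^{2g})$ is $2^g$. For knots we use Corollary~\ref{dictionary} and add the two families $\eta=\pm1$. In dimension $4a+3$ we divide by $2$, since each polynomial occurs twice. This proves all four theorems, with
\begin{equation}\label{constants}
c_g=\frac{4J(1/2)}{(4g-3)\pi^{g-1}}\sum_{\eta=\pm1}\sigma(\cK_1^\eta),\qquad
c_g'=\frac{J(-1/2)}{(4g-5)\pi^{g-1}}\sum_{\eta=\pm1}\sigma(\cK_3^\eta)\quad(g\text{ odd}).
\end{equation}
\qed

\begin{rem}
By \eqref{density} and the continuity of $\nu_p$, the Euler factors in $c_g$ have the concrete form
\[
\sigma_p(\cK_1^\eta)=\lim_{j\to\infty}\frac{p^j\,\#\{A\in\Sp_{2g}(\Z/p^j):\det(1-A)=\eta\}}{\#\Sp_{2g}(\Z/p^j)}.
\]
\end{rem}

\subsection{Proof of Theorem~\ref{mainsig}}
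The points that are not typical contribute a negligible share of the knots. So it suffices to prove exact equidistribution for each typical $u$ of Salem type.

The Milnor signature at a root on the unit circle is the signature of $P+P^T$ on the corresponding $A$-invariant real plane. By \eqref{trace}, it is twice the sign of $\beta$ at that place, multiplied by a sign that depends only on $u$ and the root. All triples with polynomial $f_u$ have the same automorphism group, and \eqref{onetype} does not depend on $\beta$. So within one local type, the $2^{g-2}$ sign vectors with the prescribed product occur equally often.

In the symmetric case $B=P+P^T$ is even and unimodular, so its signature is divisible by $8$. Changing one sign changes the sum of the Milnor signatures by $4$. Hence the vectors with the prescribed product are exactly those whose sum is divisible by $8$.

In the alternating case, take the prime $p$ from condition (e). Then $\Z_p[x]/(h)$ has a direct factor that is the ring of integers of a completion of $F$, with uniformizer $x+2$. The extension $K=F(\sqrt{x^2-4})$ is ramified at that place. So there is a unit $\xi\in\Z_p[x]/(h)$ that is not a norm there and is equal to $1$ at the other places above $p$.

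Replacing $B(v,v')$ by $B(\xi v,v')$ over $\Z_p$ permutes the local types. It preserves \eqref{onetype} and reverses the prescribed product of signs. Therefore all $2^{g-1}$ vectors occur equally often. \qed

\end{document}
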